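\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\G}{\mathcal G}
\newcommand{\py}{\mathrm{py}}
\newcommand{\on}[1]{\operatorname{#1}}

\title{The norm residue problem for Pythagorean closures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that Merkurjev's theorem fails for the Galois group of the Pythagorean closure of a field: its mod $2$ cohomology in degree $2$ need not be generated by cup products, nor by their corestrictions. For function fields of real varieties we find the exact obstruction. A class is a sum of cup products if and only if the class that it defines on the real locus is algebraic. This always holds for surfaces, and fails for some varieties of each dimension $\geq 6$.
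\end{abstract}

\maketitle

\section{Introduction}

\subsection{Pythagorean closures}
A field is \emph{Pythagorean} if each of its sums of squares is a square. Let $F$ be a formally real field. Its Pythagorean closure $F_\py$ is obtained by repeatedly adjoining square roots of sums of squares. It is the largest Galois $2$-extension of $F$ to which all orderings of $F$ extend. Thus the pro-$2$ group
\[\G_F:=\on{Gal}(F_\py/F)\]
is the totally real counterpart of the maximal pro-$2$ Galois group $\Gamma_F(2)$.

The Galois theory of Pythagorean closures was developed by Diller--Dress \cite{DD}, Griffin \cite{Gr}, Ware \cite{Wa} and Engler \cite{En}, and much of it runs parallel to the theory of $\Gamma_F(2)$. Ware related the structure of $\G_F$ to quadratic forms over $F$, and Engler described its abelian subgroups by means of valuations.

\subsection{The question}
By the theorems of Merkurjev \cite{Me} in degree $2$ and of Voevodsky \cite{Vo} in general, the ring $H^*(\Gamma_F(2),\F_2)$ is generated in degree $1$, with relations in degree $2$. A pro-$2$ group all of whose closed subgroups have this property is called a \emph{Bloch--Kato group} \cite{Qu}. Is $\G_F$ a Bloch--Kato group? In particular, does Merkurjev's theorem hold for $\G_F$?

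The second question is concrete. The group $H^2(\G_F,\F_2)$ embeds in the Brauer group of $F$ (Lemma~\ref{inflation}), and consists of the obstructions to central embedding problems with kernel $\Z/2\Z$ over totally real $2$-extensions. One asks whether each such obstruction is a sum of quaternion algebras $(a,b)$ in which both $a$ and $b$ are sums of squares. We know of no earlier answer, and we have not seen the question stated in print as a conjecture.

\subsection{The main theorem}
Let $\Gamma$ be a profinite group. A class in $H^n(\Gamma,\F_2)$ is \emph{decomposable} if it is a sum of cup products of classes of degree $1$. It is \emph{weakly decomposable} if it is a sum of corestrictions of decomposable classes of open subgroups. A \emph{real function field} is a formally real, finitely generated extension of $\R$.

\begin{thm}\label{main}
\begin{enumerate}
\item If $F$ is a real function field of transcendence degree $\leq 2$, then every class in $H^2(\G_F,\F_2)$ is decomposable.
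\item For all $n\geq 2$ and $d\geq n+4$, there exist a real function field $F$ of transcendence degree $d$ and a class in $H^n(\G_F,\F_2)$ which is not weakly decomposable.
\item Let $F$ be $\R(x_1,\dots,x_7)$, or any real function field of transcendence degree $\geq 8$. Then some open subgroup of $\G_F$ has a class of degree $2$ which is not weakly decomposable. In particular, $\G_F$ is not a Bloch--Kato group.
\end{enumerate}
\end{thm}

Both questions therefore have a negative answer. We do not decide whether (1) extends to transcendence degree $3$, $4$ or $5$.

\subsection{Real algebraic cycles}
Theorem~\ref{main} follows from a criterion which holds in every dimension. Let $F$ be a real function field and let $\alpha\in H^n(\G_F,\F_2)$. There are smooth varieties $U$ with function field $F$ and compact real locus on which $\alpha$ defines a class $\alpha_U\in H^n(U(\R),\F_2)$. We call them \emph{models adapted to $\alpha$}; see Section~\ref{realization}. A class in $H^n(U(\R),\F_2)$ is \emph{algebraic} if it is the class of an algebraic cycle of codimension $n$.

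\begin{thm}\label{criterion}
Let $F$ be a real function field, let $\alpha\in H^2(\G_F,\F_2)$, and let $U$ be a model adapted to $\alpha$. The following are equivalent.
\begin{enumerate}
\item The class $\alpha$ is decomposable.
\item The class $\alpha$ is weakly decomposable.
\item The class $\alpha_U$ is algebraic.
\end{enumerate}
\end{thm}

\subsection{Sketch of proof of the main theorem}
A sum of squares defines an algebraic line bundle near the real locus of a suitable model. Algebraic classes are stable under products and pushforwards, and so weakly decomposable classes have algebraic realizations.

For the converse in degree $2$, we subtract a decomposable class and reduce to the case $\alpha_U=0$. Then $\alpha$ is the Brauer class of a torsor under a projective orthogonal group which is topologically trivial on $U(\R)$. By the Stone--Weierstrass theorem, the classifying map of this torsor can be chosen so that it sends all of $U(\R)$ into a small neighborhood of one point. On that neighborhood, Merkurjev's theorem writes the versal class as a sum of symbols with positive entries. This proves Theorem~\ref{criterion}; see Section~\ref{sec-criterion}.

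In Section~\ref{sec-main} we find non-algebraic classes by means of an obstruction due to Benedetti--Ded\`o \cite{BD}, which Teichner \cite{Te} realized on $6$-manifolds: the square of an algebraic class of degree $2$ has an integral lift. We need an example which also comes from a finite $2$-group. We obtain one from a surface bundle over a torus, and we make it algebraic by the Nash--Tognoli theorem.

Finally, in Section~\ref{sec-universal} we determine which degree $2$ classes of a finite $2$-group become decomposable over every real function field. They are exactly the second Stiefel--Whitney classes of real representations.

\subsection*{Notation}
Cohomology has coefficients in $\F_2$ unless others are shown. For a field $F$ of characteristic zero, $\Gamma_F$ is its absolute Galois group, $H^n(F):=H^n(\Gamma_F)$, and $(a)\in H^1(F)$ is the Kummer class of $a\in F^\times$. A \emph{variety} is an integral quasi-projective $\R$-scheme. If $\mathcal E$ is a vector bundle on a variety $U$, we write $w_i(\mathcal E)$ for the Stiefel--Whitney classes of the real vector bundle $\mathcal E(\R)$ on $U(\R)$.

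\section{Preliminaries}

\subsection{The Pythagorean closure}
Let $F$ be a formally real field. The field $F_\py$ embeds over $F$ in every Pythagorean extension of $F$, and in particular it is formally real. If $a\in F^\times$ is a sum of squares, then $(a)$ belongs to $H^1(\G_F)\subset H^1(F)$. We will use the elementary fact that $k(\!(t)\!)$ is formally real and Pythagorean whenever $k$ is.

\begin{lemma}\label{inflation}
Let $F$ be a formally real field.
\begin{enumerate}
\item The inflation map $H^2(\G_F)\to H^2(F)$ is injective.
\item If a finite Galois $2$-extension $L/F$ embeds in every real closure of $F$, then $L\subset F_\py$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By the five-term exact sequence, it is enough to prove that $F^\times$ surjects onto $(F_\py^\times/F_\py^{\times 2})^{\G_F}$. Let $c\in F_\py^\times$ have invariant square class, let $c_1,\dots,c_m$ be its conjugates, and put $r:=\sum c_i\in F$. Then $r/c=\sum c_i/c$ is a sum of non-zero squares of $F_\py$, hence a non-zero square.

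(2) Choose a tower $F=L_0\subset\dots\subset L_m=L$ with $L_{i+1}=L_i(\sqrt{c_i})$. A real closure $R$ of $L_i$ is also a real closure of $F$, and so it contains a copy of $L$. Since $L/F$ is normal, the inclusion $L_i\subset R$ extends to $L$. Hence $c_i$ is positive in every ordering of $L_i$, and is a sum of squares by the Artin--Schreier theorem.
\end{proof}

\begin{lemma}\label{valuation}
Let $F$ be a field with a discrete valuation whose residue field $k$ is formally real. Then $\G_k$ is isomorphic to a closed subgroup of $\G_F$.
\end{lemma}

\begin{proof}
Identify the completion of $F$ with $k(\!(t)\!)$. Let $K$ be the union of the fields $k'(\!(t)\!)$, where $k'$ runs over the finite subextensions of $k_\py/k$. The field $K$ is Pythagorean, so we may assume that $F_\py\subset K$. The group $\G_k$ acts on $K$ through the coefficients, and restriction gives a continuous homomorphism $\G_k\to\G_F$. The residue field of $F_\py$ is a Pythagorean subfield of $k_\py$ containing $k$, and so it equals $k_\py$. It follows that the homomorphism is injective.
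\end{proof}

\subsection{Algebraic classes}
For a smooth variety $U$ with $U(\R)$ compact, Borel and Haefliger constructed a ring homomorphism
\[\on{cl}\colon \on{CH}^*(U)\longrightarrow H^*(U(\R)).\]
It commutes with pullbacks and proper pushforwards, and $\on{cl}(c_i(\mathcal E))=w_i(\mathcal E)$ for every vector bundle $\mathcal E$; see \cite{BH} and \cite[\S 1.6]{BW}. The algebraic classes are the elements of its image.

Let $F$ be a real function field. A \emph{model} of $F$ is a smooth variety $U$ with function field $F$ such that $U(\R)$ is compact. Models exist by resolution of singularities, and $U(\R)$ is Zariski dense because $F$ is formally real. A \emph{modification} of $U$ is a composition $U'\subset U''\to U$, where $U''$ is smooth, $U''\to U$ is projective and birational, and $U'$ is an open subvariety containing $U''(\R)$. Then $U'$ is again a model.

Every model $U$ has an affine open subvariety containing $U(\R)$. Indeed, let $\overline U$ be a projective closure, cut out $\overline U\setminus U$ in $\overline U$ by forms of the same positive degree, and remove from $\overline U$ the zero locus of the sum of their squares.

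\begin{lemma}\label{modification}
Let $\pi\colon U'\to U$ be a modification. Then $\pi^*\colon H^*(U(\R))\to H^*(U'(\R))$ is injective, and a class $v$ is algebraic if and only if $\pi^*v$ is algebraic.
\end{lemma}

\begin{proof}
The restriction $\on{CH}^*(U'')\to\on{CH}^*(U')$ is surjective, and so we may assume that $\pi$ is projective. Then $\pi_*1=1$, and $\pi_*\pi^*v=v$ by the projection formula. Both $\pi^*$ and $\pi_*$ preserve algebraic classes.
\end{proof}

The next lemma is the obstruction used in \cite{BD,Te}.

\begin{lemma}\label{obstruction}
Let $U$ be an affine model and let $v\in H^2(U(\R))$ be algebraic.
\begin{enumerate}
\item There is a vector bundle $\mathcal E$ on $U$ with $v=w_2(\mathcal E)$.
\item We have $\langle v^2,z\rangle=0$ for every torsion class $z\in H_4(U(\R),\Z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $Z\subset U$ is a closed subvariety of codimension $2$, then $c_1(\mathcal O_Z)=0$ and $c_2(\mathcal O_Z)=-[Z]$; see \cite[Examples 15.3.1 and 15.3.6]{Fu}. Hence every element of $\on{CH}^2(U)$ is the second Chern class of an element of $K_0(U)$. As $U$ is affine, this element is the difference of a vector bundle $\mathcal E$ and a trivial bundle. This proves (1). The class $w_2(\mathcal E)^2$ is the reduction of the first Pontryagin class of $\mathcal E(\R)$, by \cite[Problem 15-A]{MS}. An integral cohomology class vanishes on torsion homology classes, whence (2).
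\end{proof}

\subsection{The real realization}\label{realization}
Let $F$ be a real function field, let $L/F$ be a finite Galois subextension of $F_\py/F$, and let $U_L$ be the normalization of a model $U$ in $L$. We say that $U$ is \emph{adapted to $L$} if $U_L\to U$ is \'etale and the fiber over each real point consists of real points. This property passes to modifications of $U$ and to Galois subextensions of $L$.

\begin{lemma}\label{adapted}
Every model $U$ has a modification adapted to $L$.
\end{lemma}

\begin{proof}
By Hironaka's theorem, we may assume that $U_L\to U$ is \'etale outside a strict normal crossings divisor $D$. Let $x\in U(\R)$. Choose regular parameters $z_1,\dots,z_d$ at $x$ such that $D$ is locally contained in $\{z_1\cdots z_d=0\}$, and put
\[A:=\R[\![z_1,\dots,z_d]\!][(z_1\cdots z_d)^{-1}]\ \subset\ K:=\R(\!(z_1)\!)\cdots(\!(z_d)\!).\]
The field $K$ is Pythagorean and contains $F$. Therefore it contains $L$, and the Galois cover $U_L\to U$ becomes trivial over $K$.

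By Abhyankar's lemma \cite[Expos\'e XIII, \S 5]{SGA}, every connected finite \'etale cover of $\on{Spec}A$ is dominated by the spectrum of $A_m:=A[\sqrt{-1},z_1^{1/m},\dots,z_d^{1/m}]$ for some $m$. Since $A_m\otimes_AK$ is a field, $\Gamma_K$ surjects onto $\pi_1(\on{Spec}A)$. Thus the cover is already trivial over $A$. Normalization commutes with completion for varieties, so the cover is trivial over $\R[\![z_1,\dots,z_d]\!]$. It is therefore \'etale and split at $x$. It remains to remove the branch locus, which has no real points.
\end{proof}

If $U$ is adapted to $L$, then $U_L(\R)\to U(\R)$ is a principal $\on{Gal}(L/F)$-bundle. Its classifying map induces a ring homomorphism
\begin{equation}\label{real-map}
H^*(\on{Gal}(L/F))\longrightarrow H^*(U(\R)),
\end{equation}
which is compatible with inflation and with modifications.

We say that $U$ is \emph{adapted to} $\alpha\in H^n(\G_F)$ if it is adapted to some $L$ such that $\alpha$ is inflated from a class $\bar\alpha$ of $\on{Gal}(L/F)$. We then let $\alpha_U$ be the image of $\bar\alpha$ under (\ref{real-map}). This does not depend on $(L,\bar\alpha)$. Indeed, two choices agree after inflation to some $\on{Gal}(L'/F)$. Their images then agree on a modification adapted to $L'$, and hence on $U$ by Lemma~\ref{modification}.

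\begin{lemma}\label{degree-one}
Let $U$ be a model of $F$.
\begin{enumerate}
\item If $U$ is adapted to $\chi\in H^1(\G_F)$, then $\chi_U$ is algebraic.
\item Let $\mathcal L$ be a line bundle on $U$. After shrinking $U$ around $U(\R)$, there is a class $\chi\in H^1(\G_F)$ such that $U$ is adapted to $\chi$ and $\chi_U=w_1(\mathcal L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The \'etale double cover given by $\chi$ and the sign representation of $\Z/2\Z$ define a line bundle on $U$, whose first Stiefel--Whitney class is $\chi_U$.

(2) We may assume that $U$ is affine, so that $\mathcal L$ is generated by non-zero sections $s_1,\dots,s_m$. The section $q:=\sum s_j^2$ of $\mathcal L^{\otimes 2}$ has no real zeros, and we remove its zero locus. The \'etale double cover $\{y\in\mathcal L: y^2=q\}$ of $U$ is split over every real point, and its real locus is the sphere bundle of $\mathcal L(\R)$. We take $\chi:=(q/s_1^2)$.
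\end{proof}

\subsection{Totally real classifying varieties}
Let $G$ be a finite $2$-group, embedded in a compact orthogonal group $O(N)$. For $k>N$, let $S_k$ be the smooth affine variety of $k\times N$ matrices $A$ with $A^{t}A=I$. The group $G$ acts freely on $S_k$ by right multiplication, and we put $B_k:=S_k/G$. The Stiefel manifold $S_k(\R)$ is compact and $(k-N-1)$-connected.

\begin{lemma}\label{stiefel}
We have $B_k(\R)=S_k(\R)/G$. Let $U$ be a model of a real function field $F$, and let $g\colon U\to B_k$ be a morphism. Then the $G$-torsor $g^*S_k$ defines a homomorphism $\varphi\colon\G_F\to G$. For every $\alpha\in H^n(G)$, the model $U$ is adapted to $\varphi^*\alpha$, and $(\varphi^*\alpha)_U$ is the pullback of $\alpha$ along $U(\R)\to B_k(\R)\to BG$.
\end{lemma}

\begin{proof}
Let $R$ be a real closed field containing $\R$. A point of $B_k(R)$ is the orbit of a matrix $A\in S_k(R(\sqrt{-1}))$ such that $\overline A=Ah$ for some $h\in G$. Then $h=A^{t}\overline A$ is a positive definite hermitian matrix of finite order, and so $h=I$. Hence the fiber of $S_k\to B_k$ over every $R$-point consists of $R$-points.

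Let $L/F$ be the Galois extension defined by $g^*S_k$. Taking for $R$ the real closures of $F$, we get $L\subset F_\py$ by Lemma~\ref{inflation}(2). The torsor $g^*S_k$ is induced from $U_L\to U$, and so the other assertions follow from the case $R=\R$.
\end{proof}

\section{Proof of Theorem \ref{criterion}}\label{sec-criterion}

In this section $F$ is a real function field.

\begin{prop}\label{necessary}
Let $n\geq 1$, let $\alpha\in H^n(\G_F)$ be weakly decomposable, and let $U$ be a model adapted to $\alpha$. Then $\alpha_U$ is algebraic.
\end{prop}

\begin{proof}
For a sufficiently large finite Galois subextension $L/F$ of $F_\py/F$, with group $G$, the class $\alpha$ is inflated from a sum of classes
\[\on{cor}^H_G(\chi_1\cup\dots\cup\chi_n),\qquad H\subset G,\quad \chi_i\in H^1(H).\]
By Lemmas~\ref{modification} and~\ref{adapted}, we may assume that $U$ is adapted to $L$. It suffices to treat one such class.

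Let $E:=L^H$ and $Y:=U_L/H$. Then $E_\py=F_\py$, and $Y$ is a model of $E$ adapted to $L$. The map $p\colon Y\to U$ is finite \'etale, and $Y(\R)=U_L(\R)/H$. Thus the covering $Y(\R)\to U(\R)$ is the pullback of $BH\to BG$, and (\ref{real-map}) turns $\on{cor}^H_G$ into $p_*$. The realization of our class is therefore
\[p_*\big((\chi_1)_Y\cup\dots\cup(\chi_n)_Y\big),\]
which is algebraic by Lemma~\ref{degree-one}(1).
\end{proof}

\begin{prop}\label{kernel}
Let $\alpha\in H^2(\G_F)$, and let $U$ be a model adapted to $\alpha$. If $\alpha_U=0$, then $\alpha$ is decomposable.
\end{prop}

\begin{proof}
We may assume that $U$ is affine, and we put $M:=U(\R)$. Choose $L$ such that $U$ is adapted to $L$ and $\alpha$ is inflated from the class of a central extension
\[1\longrightarrow\{\pm1\}\longrightarrow\tilde G\longrightarrow G\longrightarrow 1,\qquad G:=\on{Gal}(L/F).\]

\emph{Step 1: a torsor which is trivial on $M$.}
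Since $\alpha_U=0$, the principal $G$-bundle $U_L(\R)\to M$ lifts to a principal $\tilde G$-bundle $\tilde P\to M$. Let $V_0\neq 0$ be an orthogonal real representation of $\tilde G$ on which $-1$ acts as $-\on{id}$; one such is a summand of the regular representation. The vector bundle associated with $\tilde P$ and $V_0$ has trivial rational Pontryagin classes, because $\tilde G$ is finite. Its class minus its rank is thus a torsion element of $KO(M)$. Some multiple of this bundle is then stably trivial of rank greater than $\dim M$, and so is trivial. Let $V$ be the corresponding multiple of $V_0$, and let $N:=\dim V$.

Let $\on{O}_N$ be the orthogonal group over $\R$ of the sum of $N$ squares, and let $J:=\on{O}_N/\mu_2$. The representation $V$ gives a homomorphism $G\to J$, along which $\on{O}_N\to J$ pulls back to $\tilde G\to G$. Let $Q\to U$ be the $J$-torsor induced from $U_L\to U$. The connecting map $H^1(F,J)\to H^2(F)$ sends the generic fiber of $Q$ to the inflation of $\alpha$. An orthonormal trivialization of the bundle associated with $\tilde P$ and $V$ gives a continuous section $s$ of $Q(\R)\to M$.

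\emph{Step 2: the versal class.}
Embed $J$ in some $\on{GL}_r$, and put $B:=\on{GL}_r/J$. Let $\gamma\in H^2_{\text{\'et}}(B,\mu_2)$ be the image of the $J$-torsor $\on{GL}_r\to B$ under the connecting map. By Merkurjev's theorem \cite{Me}, the group $H^2(\R(B))$ is generated by cup products. Hence there are a dense open $B_0\subset B$ and units $f_i,g_i$ on $B_0$ such that $\gamma|_{B_0}=\sum_i(f_i)\cup(g_i)$.

Since $\on{GL}_r(\R)$ is Zariski dense, we may choose $w_0\in\on{GL}_r(\R)$ whose image $b_0$ lies in $B_0$. Change the signs of the $f_i$ and $g_i$ so that they are all positive at $b_0$. By bilinearity,
\begin{equation}\label{versal}
\gamma|_{B_0}=\sum_i(f_i)\cup(g_i)+(-1)\cup(h)+e\,(-1)\cup(-1),
\end{equation}
where $e\in\F_2$ and $h$ is a product of some of the $f_i$ and $g_i$. The torsor is trivial at $b_0$, so the restriction of (\ref{versal}) to $b_0$ gives $e=0$.

\emph{Step 3: approximation.}
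Let $J$ act on the space $\on{Mat}_r$ of $r\times r$ matrices by right multiplication, and consider the vector bundle $\mathcal W:=(Q\times\on{Mat}_r)/J$ on $U$. Its open subvariety $\mathcal W^\circ:=(Q\times\on{GL}_r)/J$ maps to $B$. Let $\Omega\subset\mathcal W^\circ(\R)$ be the set of points whose image lies in $B_0$ and makes all the $f_i$ and $g_i$ positive. It is open in $\mathcal W(\R)$, and it contains the image of the continuous section $x\mapsto[s(x),w_0]$.

The bundle $\mathcal W$ is a direct summand of a trivial bundle, and $M$ is compact. By the Stone--Weierstrass theorem, $\mathcal W$ has an algebraic section $t$ with $t(M)\subset\Omega$. After shrinking $U$ around $M$, we may assume that $t$ takes values in the part of $\mathcal W^\circ$ lying over $B_0$. Then $t$ corresponds to a $J$-equivariant morphism $Q\to\on{GL}_r$, which covers a morphism $\psi\colon U\to B_0$. Thus $Q$ is the pullback of $\on{GL}_r\to B$ along $\psi$. Pulling back (\ref{versal}), and using the identity $(-1)\cup(a)=(a)\cup(a)$, we find
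\begin{equation}\label{pulled-back}
\on{inf}(\alpha)=\sum_i(\psi^*f_i)\cup(\psi^*g_i)+(\psi^*h)\cup(\psi^*h)\qquad\text{in }H^2(F).
\end{equation}

The functions $\psi^*f_i$, $\psi^*g_i$ and $\psi^*h$ are positive on $U(\R)$. By Artin's solution of Hilbert's 17th problem \cite[\S 6.1]{BCR}, they are sums of squares in $F$, and so their classes lie in $H^1(\G_F)$. By Lemma~\ref{inflation}(1), the equality (\ref{pulled-back}) already holds in $H^2(\G_F)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
Clearly (1) implies (2), and (2) implies (3) by Proposition~\ref{necessary}. Assume (3). We are free to replace $U$ by a modification. By Lemma~\ref{obstruction}(1), we may thus assume that $\alpha_U=w_2(\mathcal E)$ for a vector bundle $\mathcal E$ on $U$. Replacing $U$ by a resolution of the closure of a rational section of the flag bundle of $\mathcal E$, we may also assume that $\mathcal E$ has a filtration whose quotients are line bundles $\mathcal L_1,\dots,\mathcal L_m$. By Lemma~\ref{degree-one}(2), after shrinking $U$ there are $\chi_i\in H^1(\G_F)$ with $(\chi_i)_U=w_1(\mathcal L_i)$.

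Put $\beta:=\sum_{i<j}\chi_i\cup\chi_j$. A model adapted to finitely many extensions is adapted to their compositum, and so $U$ is adapted to $\alpha-\beta$. The Whitney formula gives $(\alpha-\beta)_U=0$. By Proposition~\ref{kernel}, the class $\alpha-\beta$ is decomposable, and hence so is $\alpha$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec-main}

\subsection{A finite $2$-group}

\begin{lemma}\label{four-manifold}
There exist a finite $2$-group $G$, a class $\alpha\in H^2(G)$, a closed oriented smooth $4$-manifold $W$ and a map $f\colon W\to BG$ such that $\langle f^*\alpha^2,[W]\rangle\neq0$.
\end{lemma}

\begin{proof}
Let $K:=(\Z/2\Z)^2$ act on $S^2\subset\R^3$ by the diagonal matrices in $SO(3)$, and on $T:=\R^2/\Z^2$ by translation by the $2$-torsion points. Put $W_0:=(S^2\times T)/K$. This closed oriented $4$-manifold is the sphere bundle of a rank $3$ vector bundle $E$ over the torus $T/K$. The bundle $E$ is a sum of line bundles with classes $a$, $b$ and $a+b$, where $a,b$ is a basis of $H^1(T/K)$. Hence
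\[w_2(E)=a^2+ab+b^2=ab\neq 0.\]
By the Gysin sequence, $H^2(T/K)$ injects into $H^2(W_0)$. The tangent bundle of $W_0$ is stably isomorphic to the pullback of $E$, and so $w_2(W_0)\neq0$. Wu's formula gives $v^2=w_2(W_0)\cup v$ for all $v\in H^2(W_0)$. By Poincar\'e duality, there is a class $v_0\in H^2(W_0)$ with $v_0^2\neq0$.

Choose four disjoint discs in $S^2$ which are freely permuted by $K$, and replace each of them, equivariantly, by a torus with one hole. This gives an oriented $K$-surface $\Sigma$ of genus $4$ and an equivariant map $\Sigma\to S^2$ of degree $1$. Let $W:=(\Sigma\times T)/K$. The induced map $W\to W_0$ has degree $1$, so the pullback $v\in H^2(W)$ of $v_0$ satisfies $v^2\neq0$.

It remains to show that $v$ comes from a finite $2$-quotient of $\Pi:=\pi_1(W)$. The manifold $W$ is aspherical, and so $v$ is the class of a central extension $\tilde\Pi$ of $\Pi$ by $\F_2$. For a group $\Delta$, write $\Phi(\Delta):=\Delta^2[\Delta,\Delta]$. Let $\Pi_1:=\pi_1(\Sigma)\times\pi_1(T)$, which is normal of index $4$ in $\Pi$, and let $\Pi_2:=\Phi(\Pi_1)$.

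For each of the two surface groups $\Delta$, restriction to $\Phi(\Delta)$ kills $H^1$ by definition. It also kills $H^2$, because the corresponding covering has even degree. By the K\"unneth formula, $v$ restricts to zero on $\Pi_2$. Hence the preimage $\tilde\Pi_2$ of $\Pi_2$ in $\tilde\Pi$ is the direct product $\Pi_2\times\F_2$. The subgroup $\Phi(\tilde\Pi_2)$ is then normal of finite $2$-power index in $\tilde\Pi$, and it meets $\F_2$ trivially. Therefore $\tilde\Pi/\Phi(\tilde\Pi_2)$ is a central extension of the finite $2$-group $G:=\Pi/\Phi(\Pi_2)$ by $\F_2$. Its class $\alpha$ pulls back to $v$.
\end{proof}

\subsection{A variety of dimension $6$}
We use the following case of the Nash--Tognoli theorem for maps; see \cite[Theorem 2.8.4]{AK}.

\begin{thm}\label{tognoli}
Let $M$ be a closed smooth manifold, let $Z$ be a nonsingular real algebraic set, and let $f\colon M\to Z$ be a smooth map whose unoriented bordism class is zero. Then there are a nonsingular real algebraic set $Y$, a diffeomorphism $h\colon Y\to M$, and a regular map $Y\to Z$ homotopic to $f\circ h$.
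\end{thm}

\begin{prop}\label{sixfold}
There exist a real function field $F$ of transcendence degree $6$, a class $\beta\in H^2(\G_F)$ and a model $U$ adapted to $\beta$ such that $\beta_U$ is not algebraic.
\end{prop}

\begin{proof}
Take $G$, $\alpha$ and $f\colon W\to BG$ as in Lemma~\ref{four-manifold}. Let $W'$ be the disjoint union of $W$ and of a copy of $W$ with the opposite orientation, mapped to $BG$ by $f$ and by a constant map, respectively. Then $\langle\alpha^2,[W']\rangle\neq0$. The reduced oriented bordism groups of $BG$ are torsion, since $G$ is finite. Hence, for some $m\geq1$, the union of $m$ copies of $W'$ bounds a compact oriented $5$-manifold $C$ over $BG$.

Choose $m$ disjoint closed arcs in the boundary of the disc $D^2$. Glue $C\times[0,1]$ to $W'\times D^2$ by identifying the $m$ copies of $W'\times[0,1]$ in $\partial C\times[0,1]$ with the products of $W'$ and these arcs. After rounding corners, we get a compact $6$-manifold $X$ with boundary. The maps from $C$ and $W'$ to $BG$, composed with the projections, glue to a map $X\to BG$. The class $z\in H_4(X,\Z)$ of $W'\times\{0\}$ satisfies
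\[mz=0,\qquad\langle\alpha^2,z\rangle\neq0.\]

Choose $k$ so large that $S_k(\R)$ is $6$-connected. Up to homotopy, $X\to BG$ then lifts to $B_k(\R)=S_k(\R)/G$. Let $M:=\partial(X\times[0,1])$ be the double of $X$. The composition $M\to X\to B_k(\R)$ extends to $X\times[0,1]$, and so it is homotopic to a null-bordant smooth map. We view $z$ as a class on $M$, through $X\times\{0\}$.

Apply Theorem~\ref{tognoli}, and take a small enough neighborhood of $Y$ in its Zariski closure. We obtain a smooth affine $\R$-scheme $U$ of pure dimension $6$ with $U(\R)\cong M$, and a morphism $U\to B_k$ inducing the given homotopy class on real points. The class $z$ is a sum of torsion classes supported on the real loci of the components of $U$, and one of them pairs non-trivially with $\alpha^2$. Replace $U$ by that component and $z$ by that summand.

Let $F:=\R(U)$, let $\varphi\colon\G_F\to G$ be given by Lemma~\ref{stiefel}, and put $\beta:=\varphi^*\alpha$. Then $\langle\beta_U^2,z\rangle\neq0$. By Lemma~\ref{obstruction}(2), the class $\beta_U$ is not algebraic.
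\end{proof}

\subsection{End of proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
(1) Let $U$ be a model of $F$. If $\dim U\leq1$, then $H^2(U(\R))=0$. If $\dim U=2$, then $H^2(U(\R))$ is generated by the classes of real points. In both cases every class is algebraic, and Theorem~\ref{criterion} applies.

(2) Take $\beta$ and $U$ as in Proposition~\ref{sixfold}, and let $F_0:=\R(U)$. Put $r:=d-6\geq n-2$. Then $U\times(\PP^1)^r$ is a model of $F:=F_0(t_1,\dots,t_r)$. Let $U'$ be the complement of the divisors $1+t_i^2=0$; it has the same real locus. Let $\chi_i:=(1+t_i^2)\in H^1(\G_F)$. By the proof of Lemma~\ref{degree-one}(2), applied to $\mathcal O(1)$, the class $u_i:=(\chi_i)_{U'}$ is the pullback of the class of a point on the $i$-th factor $\PP^1(\R)$. Consider
\[\alpha:=\beta\cup\chi_1\cup\dots\cup\chi_{n-2}\in H^n(\G_F),\]
where $\beta$ is pulled back along $\G_F\to\G_{F_0}$. The pushforward of $\alpha_{U'}\cup u_{n-1}\cup\dots\cup u_r$ along $U\times(\PP^1)^r\to U$ equals $\beta_U$. Since the $u_i$ are algebraic and $\beta_U$ is not, $\alpha_{U'}$ is not algebraic. By Proposition~\ref{necessary}, the class $\alpha$ is not weakly decomposable.

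(3) The field $F_0$ is the function field of a hypersurface in affine $7$-space, so it is the residue field of a discrete valuation of $\R(x_1,\dots,x_7)$. A real function field of transcendence degree $d\geq 2$ has a discrete valuation with residue field $\R(x_1,\dots,x_{d-1})$, obtained by blowing up a real point of a model. By repeated use of Lemma~\ref{valuation}, the group $\G_{F_0}$ is isomorphic to a closed subgroup $D$ of $\G_F$ for each $F$ in the statement.

The class $\beta\in H^2(D)$ extends to an open subgroup $H\supset D$. Restriction to a closed subgroup preserves weak decomposability, by the double coset formula. Hence the extension of $\beta$ is not weakly decomposable.
\end{proof}

\begin{rmk}
Theorem~\ref{main} does not decide the Smoothness Conjecture of De Clercq and Florence \cite{DF} at the prime $2$, because our groups do not satisfy its hypothesis, the formal version of Hilbert's Theorem 90. That hypothesis passes to closed subgroups, and it provides a class $\varepsilon$ with $x^2=\varepsilon\cup x$ for all $x$ of degree $1$. It therefore forces $x^2y+xy^2=0$. Over $\R(s,t,u)$, however, take $x=(1+s^2+t^2)$ and $y=(1+u^2)$. The realization of $x^2y+xy^2$ is the top class of $\PP^2(\R)\times\PP^1(\R)$, which is not zero. As in the proof of (3), the group $\G_{\R(s,t,u)}$ embeds in $\G_F$ whenever the real function field $F$ has transcendence degree $\geq4$.
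\end{rmk}

\section{Classes which decompose over every real function field}\label{sec-universal}

Gunarwardena, Kahn and Thomas \cite{GKT} studied which cohomology classes of a finite group are Stiefel--Whitney classes of real representations. In degree $2$, Theorem~\ref{criterion} gives this property a Galois-theoretic meaning.

\begin{thm}\label{universal}
Let $G$ be a finite $2$-group and let $\alpha\in H^2(G)$. The following are equivalent.
\begin{enumerate}
\item For every real function field $F$ and every continuous homomorphism $\varphi\colon\G_F\to G$, the class $\varphi^*\alpha$ is decomposable.
\item There is a real representation $V$ of $G$ such that $\alpha=w_2(V)$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (2). Let $L$ be the fixed field of $\ker\varphi$, and let $U$ be a model adapted to $L$. Then $(\varphi^*\alpha)_U$ is the second Stiefel--Whitney class of the vector bundle $(U_L\times V)/\on{Gal}(L/F)$. It is therefore algebraic, and (1) follows from Theorem~\ref{criterion}.

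Assume (1). Let $Y_m$ be the quotient by $G$ of the join of $m$ copies of $G$. The real form of the Atiyah--Segal completion theorem \cite[\S 7]{AS} states that the maps $RO(G)/I^m\to KO(Y_m)$, where $I$ is the augmentation ideal, form an isomorphism of pro-rings. Hence there is an $m\geq4$ such that the image of $KO(Y_m)\to KO(Y_4)$ is contained in the image of $RO(G)$.

Choose $k$ so large that $Y_m\to BG$ lifts, up to homotopy, to $B_k(\R)$. Apply (1) to the field $\R(B_k)$ and to the homomorphism given by Lemma~\ref{stiefel} for the identity of $B_k$. By Theorem~\ref{criterion} and Lemma~\ref{obstruction}(1), the pullback of $\alpha$ to $B_k(\R)$ is the second Stiefel--Whitney class of a vector bundle. Restrict this bundle to $Y_m$, and then to $Y_4$. We find real representations $V_1$ and $V_2$ such that $\alpha$ and $w_2(V_1-V_2)$ agree on $Y_4$. The join of four copies of $G$ is $2$-connected, so the two classes agree in $H^2(G)$. Finally, the total class $w(V_2)^4$ has no terms of degree $1$ or $2$. Therefore $\alpha=w_2(V_1\oplus V_2^{\oplus3})$.
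\end{proof}

\end{document}
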